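\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\Ric}{\mathscr{R}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\CC}{\mathsf{C}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{An elementary proof of De Giorgi's formula on Riemannian manifolds
with Kato bounded Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G\"uneysu and Pallara which recovers
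the variation of a complex-valued $\LL^1$-function from the heat semigroup, on
a complete Riemannian manifold whose Ricci curvature has its negative part in
the Kato class. The curvature is absorbed into a single scalar weight, and the
rest is one integration by parts. No probability, semigroup domination or
Schr\"odinger semigroup is used. The proof also applies under a weaker
condition of Dynkin type.
\end{abstract}

\section{Introduction}

The modern theory of functions with bounded variation in several variables
goes back to De Giorgi \cite{giorgi}, who measured the variation of
$f\in\LL^1(\IR^m)$ by smoothing $f$ with the heat semigroup $(P_t)$. His
definition agrees with the one by duality that is customary today:
\begin{equation}\label{intro}
\lim_{t\to0+}\int|\mathrm{grad}\,P_tf|
=\sup\Big\{\Big|\int f\,\mathrm{div}X\Big|\;:\;
X\in\CC^\infty_0,\ |X|\le1\Big\}.
\end{equation}
Both sides make sense on a Riemannian manifold, and one may ask when they
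agree. This was proved under a constant lower bound on the Ricci curvature in
\cite{mira,carbo}, in the first of these papers with an additional volume
assumption. G\"uneysu and Pallara \cite{GP} were able to admit curvature that
is unbounded from below. Their result, which is Theorem \ref{main} below,
says:

\smallskip
\emph{If $M$ is geodesically complete and its Ricci curvature is a difference
$\Ric_1-\Ric_2$ of nonnegative Borel sections with $|\Ric_2|$ in the Kato
class, then \eqref{intro} holds for all complex-valued $f\in\LL^1(M)$.}
\smallskip

The difficulty is an $\LL^\infty$-bound for the heat semigroup on $1$-forms,
with a constant close to $1$ for small times. In \cite{GP} it is obtained from
the theory of covariant Schr\"odinger semigroups: form sums with Kato
potentials, semigroup domination, a Feynman--Kac formula, and a refinement of
Khasminskii's lemma for Brownian motion.

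Our purpose is to show that none of this is needed. Let $k$ be a smooth
majorant of the negative part of the Ricci curvature $\Ric$. Adding a constant
to the resolvent of the \emph{unperturbed} heat semigroup applied to $k/2$, we
get a function $\varphi$, uniformly as close to $1$ as we like, such that
\[
\Ric\ge\Delta\varphi/\varphi-2\lambda
\]
for a constant $\lambda$. If the length of a solution of the heat equation on
$1$-forms is divided by $\ee^{\lambda t}\varphi$, the curvature drops out of
Bochner's inequality, and an integration by parts shows that the quotient
cannot cross the level $1$. It follows that the variation of $P_tf$, weighted
by $\varphi$, is at most $\ee^{\lambda t}$ times that of $f$. The same
integration by parts shows that the heat flow commutes with the divergence,
so that essential self-adjointness is not needed either.

Section \ref{setting} fixes the notation, lists the standard facts that we use
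and records three simple properties of weighted variations. Section
\ref{heat} contains the theorem, a discussion of earlier work, an extension
(Corollary \ref{dynkin}), and the proofs. A routine regularity statement is
verified in the appendix.

\section{Setting and elementary facts on weighted variations}\label{setting}

Throughout, $M$ is a smooth, connected, geodesically complete Riemannian
manifold without boundary. Integrals over $M$ refer to the volume measure.
Functions and forms are complex-valued, unless they occur in an inequality
without absolute values. We write $(\bullet,\bullet)$ for the fiberwise
Hermitian product, antilinear in the first slot, $|\bullet|$ for the fiberwise
norm or operator norm, and $\langle a,b\rangle:=\int_M(a,b)$. The smooth
compactly supported $j$-forms are denoted by $\Omega^j_{\CC^\infty_0}(M)$, and
$\dagger$ indicates a formal adjoint. Let
\[
-\Delta=-\Delta_0:=\Id^\dagger\Id\ \text{ on functions},\qquad
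-\Delta_1:=\Id^\dagger\Id+\Id\Id^\dagger\ \text{ on $1$-forms},
\]
so that $\Id^\dagger\Delta_1=\Delta\Id^\dagger$. Let $H_j\ge0$ be the
Friedrichs realization of $-\Delta_j/2$, and put $H:=H_0$ and
$P_t:=\ee^{-tH}$. The Ricci curvature $\Ric$ is viewed as a self-adjoint
section of $\mathrm{End}(\mathrm{T}^*M)$.

Besides the spectral theorem and local elliptic regularity, we use the
following standard facts. None of them requires an assumption on the
curvature.

\begin{itemize}
\item[(F1)] There are $\chi_n\in\CC^\infty_0(M)$ with $0\le\chi_n\le1$,
$\chi_n\to1$ pointwise and $\|\Id\chi_n\|_\infty\to0$
\cite[Proposition 4.1]{shub}. This is our only use of completeness.

\item[(F2)] $P_t$ has a symmetric kernel $p(t,x,y)\ge0$ with
$\int_Mp(t,x,\bullet)\le1$. Through this kernel $(P_t)$ acts as a semigroup on
nonnegative Borel functions, on $\LL^1(M)$ and on $\LL^\infty(M)$. For
$f\in\LL^1(M)$ the function $P_tf$ is smooth if $t>0$, and $P_tf\to f$ in
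$\LL^1(M)$ as $t\to0+$ \cite[Chapter 7]{grig}.

\item[(F3)] With $\nabla$ the Levi-Civita connection, one has Weitzenb\"ock's
formula $-\Delta_j=\nabla^\dagger\nabla+\Ric^{(j)}$, where $\Ric^{(0)}:=0$ and
$\Ric^{(1)}:=\Ric$.

\item[(F4)] If $j\in\{0,1\}$ and $\gamma\in\Omega^j_{\CC^\infty_0}(M)$, then
$\gamma_t:=\ee^{-tH_j}\gamma$ is smooth on $[0,\infty)\times M$, solves
$\partial_t\gamma_t=\frac12\Delta_j\gamma_t$, and is bounded in $\LL^2$
uniformly in $t$. If $j=1$, then also
$\sup_t\|\Id^\dagger\gamma_t\|_2<\infty$. (See the appendix.)
\end{itemize}

\begin{Definition}
For a smooth $w:M\to(0,\infty)$ and $f\in\LL^1_{\mathrm{loc}}(M)$ let
\[
\Var_w(f):=\sup\Big\{|\langle f,\Id^\dagger\alpha\rangle|\;:\;
\alpha\in\Omega^1_{\CC^\infty_0}(M),\ |\alpha|\le w\Big\}\in[0,\infty].
\]
The \emph{variation} of $f$ is $\Var(f):=\Var_1(f)$.
\end{Definition}

Evidently $\Var_w(f)$ is monotone and positively homogeneous in $w$. For
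$w=1$ the next lemma is well known; part c) is the cut-off argument of
\cite[Lemma 3.1]{carbo}.

\begin{Lemma}\label{var}
\emph{a)} If $f$ is smooth, then $\Var_w(f)=\int_Mw|\Id f|$.

\emph{b)} $\Var_w$ is lower semicontinuous on $\LL^1(M)$.

\emph{c)} Let $w$ be bounded and $f\in\LL^1(M)$. If $\beta$ is a smooth
$1$-form with $|\beta|\le w$ and $\Id^\dagger\beta$ bounded, then
$|\langle f,\Id^\dagger\beta\rangle|\le\Var_w(f)$.
\end{Lemma}

\begin{proof}
a) The identity $\langle f,\Id^\dagger\alpha\rangle=\langle\Id
f,\alpha\rangle$ gives $\le$. For $\ge$, take
$\alpha=\chi_nw\,(|\Id f|^2+1/n)^{-1/2}\,\Id f$ and use Fatou's lemma.

b) $\Var_w$ is a supremum of continuous functions.

c) The forms $\chi_n\beta$ are admissible in the definition of $\Var_w$, and
$\Id^\dagger(\chi_n\beta)=\chi_n\Id^\dagger\beta-(\Id\chi_n,\beta)$ converges
to $\Id^\dagger\beta$ pointwise and boundedly.
\end{proof}

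\section{Recovering the variation from the heat semigroup}\label{heat}

\begin{Definition}
The \emph{Kato class} $\mathcal K(M)$ consists of the Borel functions
$v:M\to\IC$ such that $\sup_{x\in M}\int_0^\tau P_s|v|(x)\,\Id s\to0$ as
$\tau\to0+$.
\end{Definition}

Here is the theorem, in the full generality of \cite{GP}.

\begin{Theorem}[G\"uneysu--Pallara]\label{main}
Suppose that $\Ric=\Ric_1-\Ric_2$, where $\Ric_1,\Ric_2\ge0$ are self-adjoint
Borel sections of $\mathrm{End}(\mathrm{T}^*M)$ and
$|\Ric_2|\in\mathcal K(M)$. Then every $f\in\LL^1(M)$ satisfies
\begin{equation}\label{formula}
\Var(f)=\lim_{t\to0+}\int_M|\Id\ee^{-tH}f|\quad\text{in }[0,\infty].
\end{equation}
\end{Theorem}

\begin{Remark}
1. Miranda, Pallara, Paronetto and Preunkert \cite{mira} proved
\eqref{formula} when $\Ric$ is bounded from below and the volumes of unit
balls are bounded away from $0$. Carbonaro and Mauceri \cite{carbo} dropped
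the second condition by moving the semigroup from $f$ to the test form and
applying an estimate of Bakry \cite{bakry}. This duality is also the starting
point of \cite{GP}, and we keep it. Recently Gennaioli \cite{genn} obtained
\eqref{formula} with no curvature assumption for real-valued $f$ with compact
support. His proof uses off-diagonal bounds for derivatives of the heat
kernel, and does not cover general $f\in\LL^1(M)$.

2. Under Kato conditions, the heat semigroup on $1$-forms is usually
controlled by dominating it with a Schr\"odinger semigroup \cite{HSU,G2}, and
then estimating the latter by Khasminskii's lemma or by perturbation theory;
see \cite{book,BG,RS}. Lemmas \ref{weight} and \ref{comp} below take the place
of this theory.

3. The devices in these two lemmas have their own history. Bounded positive
supersolutions attached to the negative part of $\Ric$ are used by Carron,
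Mondello and Tewodrose \cite[Section 3.1]{CMT} for a time change of the
metric. They construct them from the Schr\"odinger semigroup, by a Neumann
series. We need only an inequality, for which one resolvent is enough.
Dividing by a positive supersolution is the classical ground state transform,
the inequality $|\Id|\sigma||\le|\nabla\sigma|$ is Kato's (cf.\ \cite{HSU}),
and cut-off energy estimates are the usual way to prove uniqueness in $\LL^2$
on complete manifolds (cf.\ \cite{str,li}).
\end{Remark}

The curvature will enter only through the continuous function $\rho$ and the
numbers $\kappa(\tau)$ given by
\[
\rho(x):=\max\{0,-\min\mathrm{spec}\,\Ric(x)\},\qquad
\kappa(\tau):=\sup_{x\in M}\int_0^\tau P_s\rho(x)\,\Id s .
\]
In the situation of Theorem \ref{main} we have $\Ric\ge-|\Ric_2|$, so
$\rho\le|\Ric_2|$ and $\kappa(\tau)\to0$ as $\tau\to0+$. As a corollary of the
proof, which is not needed for the theorem itself, we shall see that less is
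sufficient:

\begin{Corollary}\label{dynkin}
If $\kappa(\tau)<2$ for some $\tau>0$, then \eqref{formula} holds for every
$f\in\LL^1(M)$.
\end{Corollary}

We turn to the proofs. The first of two auxiliary results constructs the
weight.

\begin{Lemma}\label{weight}
Let $0<b<1$, and assume that $\kappa(\tau)<2b$ for some $\tau>0$. Then there
are a number $\lambda>0$ and a smooth function $\varphi$ with
\[
1-b\le\varphi\le1,\qquad \Ric\ge\Delta\varphi/\varphi-2\lambda .
\]
\end{Lemma}

\begin{proof}
Since $\rho$ is continuous, for any $\eta>0$ there is a smooth $k$ with
$\rho\le k\le\rho+\eta$. We take $\eta$ so small that
$c:=\kappa(\tau)+\eta\tau<2b$. Then $\int_0^\tau P_sk\,\Id s\le c$, and so,
for $\lambda$ large enough,
\[
0\le u:=\int_0^\infty\ee^{-\lambda s}P_sk\,\Id s
\le\sum_{i=0}^\infty\ee^{-\lambda i\tau}P_{i\tau}\int_0^\tau P_sk\,\Id s
\le\frac{c}{1-\ee^{-\lambda\tau}}\le2b .
\]
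Let $\psi\in\CC^\infty_0(M)$ and
$g:=(\lambda-\Delta/2)\psi=(\lambda+H)\psi$. As $\int_Mu|g|<\infty$, Fubini's
theorem and the symmetry of the heat kernel give
\[
\int_Mug=\int_Mk\int_0^\infty\ee^{-\lambda s}P_sg\,\Id s
=\int_Mk\,(\lambda+H)^{-1}g=\int_Mk\psi .
\]
Thus $(\lambda-\Delta/2)u=k$ in the sense of distributions, and by elliptic
regularity we may replace $u$ by a smooth representative. The function
$\varphi:=1-b+u/2$ has values in $[1-b,1]$, and
\[
(2\lambda-\Delta)\varphi=2\lambda(1-b)+k\ge k\varphi .
\]
Hence $\Delta\varphi/\varphi-2\lambda\le-k\le\Ric$.
\end{proof}

The second one is a comparison principle, to be used both for $1$-forms and
for functions.

\begin{Lemma}\label{comp}
Let $j\in\{0,1\}$ and $\lambda\ge0$, and let $\varphi>0$ be a smooth function
with $\Ric^{(j)}\ge\Delta\varphi/\varphi-2\lambda$. Let $\sigma_t$ be a family
of $j$-forms, smooth on $[0,\infty)\times M$, such that
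\[
\partial_t\sigma_t=\tfrac12\Delta_j\sigma_t,\qquad
A:=\sup_{t\ge0}\|\sigma_t\|_2<\infty,\qquad|\sigma_0|\le\varphi .
\]
Then $|\sigma_t|\le\ee^{\lambda t}\varphi$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
Put $r:=|\sigma|$ and $z:=\ee^{-\lambda t}r/\varphi$. Both are smooth on the
open set $\{r>0\}$. There, by (F3),
\[
r\,(2\partial_tr-\Delta r)-|\Id r|^2
=\big(\partial_t-\tfrac12\Delta\big)|\sigma|^2
=-|\nabla\sigma|^2-(\sigma,\Ric^{(j)}\sigma).
\]
Since $|\Id r|\le|\nabla\sigma|$, it follows that
$2\partial_tr-\Delta r\le(2\lambda-\Delta\varphi/\varphi)\,r$. Multiplying by
$\ee^{-\lambda t}\varphi$, we find
\begin{equation}\label{sub}
2\varphi^2\partial_tz\le\ee^{-\lambda t}(\varphi\Delta r-r\Delta\varphi)
=-\Id^\dagger(\varphi^2\Id z)\qquad\text{on }\{r>0\}.
\end{equation}
Let $v:=\max\{z-1,0\}$, and let $\chi=\chi_n$ be as in (F1). Then $v^2$ is of
class $\CC^1$. For fixed $t$, the function $\chi^2v$ is Lipschitz with compact
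support in $\{r>0\}$, and almost everywhere $\Id v=1_{\{z>1\}}\Id z$. So we
may multiply \eqref{sub} by $\chi^2v$ and integrate by parts:
\begin{align*}
\frac{\Id}{\Id t}\int_M\varphi^2\chi^2v^2
&\le-\int_M\varphi^2\big(\Id(\chi^2v),\Id v\big)\\
&=\int_M\varphi^2\big(v^2|\Id\chi|^2-|\Id(\chi v)|^2\big)
\le A^2\|\Id\chi\|_\infty^2 .
\end{align*}
In the last step we used $\varphi v\le|\sigma|$. As $v=0$ at time $0$, at time
$t$ we get $\int_M\varphi^2\chi_n^2v^2\le tA^2\|\Id\chi_n\|_\infty^2$. Letting
$n\to\infty$, Fatou's lemma gives $v=0$, that is, $z\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that if $\lambda\ge0$ and $\varphi>0$ is a bounded smooth
function with $\Ric\ge\Delta\varphi/\varphi-2\lambda$, then
\begin{equation}\label{key}
\Var_\varphi(P_tf)\le\ee^{\lambda t}\,\Var_\varphi(f)\qquad
\text{for all }f\in\LL^1(M),\ t>0 .
\end{equation}
Let $\alpha\in\Omega^1_{\CC^\infty_0}(M)$ with $|\alpha|\le\varphi$, and put
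$\alpha_t:=\ee^{-tH_1}\alpha$. By (F4) and Lemma \ref{comp} with $j=1$,
\[
|\alpha_t|\le\ee^{\lambda t}\varphi .
\]
By (F4) and $\Id^\dagger\Delta_1=\Delta\Id^\dagger$, the function
$h_t:=\Id^\dagger\alpha_t-P_t\Id^\dagger\alpha$ is a smooth solution of the
heat equation, bounded in $\LL^2$, with $h_0=0$. Lemma \ref{comp} with $j=0$,
$\lambda=0$ and a constant weight $\varepsilon$ gives $|h_t|\le\varepsilon$
for every $\varepsilon>0$. Hence
$\Id^\dagger\alpha_t=P_t\Id^\dagger\alpha$, which is a bounded function. Now
the symmetry of the heat kernel and Lemma \ref{var} c), applied to
$\beta=\ee^{-\lambda t}\alpha_t$, yield
\[
|\langle P_tf,\Id^\dagger\alpha\rangle|
=|\langle f,P_t\Id^\dagger\alpha\rangle|
=|\langle f,\Id^\dagger\alpha_t\rangle|
\le\ee^{\lambda t}\,\Var_\varphi(f).
\]
Taking the supremum over $\alpha$ proves \eqref{key}.

Let $0<b<1$. Since $\kappa(\tau)\to0$, Lemma \ref{weight} provides $\varphi$
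and $\lambda$, and \eqref{key} shows that
\[
(1-b)\Var(P_tf)\le\Var_\varphi(P_tf)\le\ee^{\lambda t}\,\Var_\varphi(f)
\le\ee^{\lambda t}\,\Var(f).
\]
Letting $t\to0+$ and then $b\to0+$, we obtain
$\limsup_{t\to0+}\Var(P_tf)\le\Var(f)$. On the other hand,
$\Var(f)\le\liminf_{t\to0+}\Var(P_tf)$ by (F2) and Lemma \ref{var} b).
Finally, $\Var(P_tf)=\int_M|\Id P_tf|$ by Lemma \ref{var} a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{dynkin}]
As above, it suffices to show that $\limsup_{t\to0+}\Var(P_tf)\le\Var(f)$,
and we may assume $\Var(f)<\infty$. Take $\varphi$ and $\lambda$ from Lemma
\ref{weight} for one $b\in(\kappa(\tau)/2,1)$. Multiply $\varphi$ by a
constant so that $\varphi\ge2$, and put $w:=\varphi-1$. Splitting a test form
as $\alpha=\alpha/\varphi+w\alpha/\varphi$ shows that
$\Var_\varphi(f)\le\Var(f)+\Var_w(f)$. So Lemma \ref{var} a) and \eqref{key}
give
\[
\Var(P_tf)+\Var_w(P_tf)=\Var_\varphi(P_tf)
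\le\ee^{\lambda t}\big(\Var(f)+\Var_w(f)\big).
\]
By Lemma \ref{var} b), $\liminf_{t\to0+}\Var_w(P_tf)\ge\Var_w(f)$. This number
is finite because $w$ is bounded, so it cancels in the limit.
\end{proof}

\appendix
\section{Regularity of the heat flow of test forms}

We verify (F4). The form $\gamma$ lies in the domain of every power of $H_j$.
By the spectral theorem, each of the curves
$t\mapsto H_j^n\gamma_t=\ee^{-tH_j}H_j^n\gamma$ is therefore smooth and bounded
from $[0,\infty)$ to $\LL^2$, and $\partial_t\gamma_t=-H_j\gamma_t$. On its
domain, $H_j$ acts as $-\Delta_j/2$ in the sense of distributions. So by local
elliptic regularity and Sobolev's embedding, for each compact $K\subset M$ and
each $l$ there are $n$ and $C$ such that
\[
\|\beta\|_{\CC^l(K)}\le C\big(\|\beta\|_2+\|H_j^n\beta\|_2\big)
\qquad\text{for all }\beta\in\mathrm{Dom}(H_j^n).
\]
Hence $\gamma_t$ is smooth on $[0,\infty)\times M$ and solves the heat
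equation there. Finally, the inequality
$\|\Id^\dagger\beta\|_2^2\le2\|H_1^{1/2}\beta\|_2^2$ holds on
$\Omega^1_{\CC^\infty_0}(M)$, and extends by closure to the form domain of the
Friedrichs realization. For $j=1$ this gives
$\|\Id^\dagger\gamma_t\|_2^2\le2\|H_1^{1/2}\gamma_t\|_2^2
\le2\|H_1^{1/2}\gamma\|_2^2$.

\end{document}
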